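\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\scrE}{\mathscr{E}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\tor}{_{\textup{tor}}}
\newcommand{\defi}[1]{\textsf{#1}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Nm}{Nm}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
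\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\begin{document}

\title[Local-global probabilities for torsion over number fields]{The probabilistic local-global principle for torsion on elliptic curves over every number field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a number field and let $m\geq 1$. Among the elliptic curves $E$ over $K$ with $m\mid\#E(\F_\fp)$ for almost all $\fp$, ordered by height, let $P_m(K)$ be the proportion with $m\mid\#E(K)\tor$. Cullinan, Kenney, and Voight proved that $P_m(\Q)$ exists and is nonzero whenever there are such curves. We prove this for every $K$ and $m$, and we give an exact formula whenever there are infinitely many such curves. In particular, we evaluate the six probabilities over $\Q$ that were left open. We also show that $P_m(K)\geq 1/m$ for all $K$ and all but seven $m$, with the sharp bound $1/2$ for $m$ prime, whereas $P_{12}(K)$ can be exponentially small in $[K:\Q]$.
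\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Let $E$ be an elliptic curve over a number field $K$. Following Cullinan--Kenney--Voight \cite{CKV}, we say that $E$ \defi{locally has a subgroup of order $m$} if $m\mid\#E(\F_\fp)$ for a density $1$ set of primes $\fp$. By a theorem of Katz \cite[Theorem 2]{katz}, this happens exactly when $m\mid\#E'(K)\tor$ for some $E'$ isogenous to $E$ over $K$. How often can one take $E'=E$?

For $K=\Q$, the main theorem of \cite{CKV} says that this probability exists, is nonzero, and is effectively computable for each of the twelve possible values of $m$. It is evaluated there for $m\leq 5$ and $m=7$. Over a general number field the possible $m$ are not known, the relevant modular curves can have any genus, and roots of unity change the isogeny graphs. In this paper we treat all $K$ and all $m$.

\subsection{Notation}

Let $K$ have degree $n$, with $r_1$ real and $r_2$ complex places. We normalize $|\lambda|_v$ to be the factor by which $\lambda$ scales Haar measure on $K_v$. For finite $v$, we write $v(\cdot)$ for the valuation with $v(K_v^\times)=\Z$, $q_v$ for the size of the residue field, and $e_v$ for the absolute ramification index.

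A \defi{model} is an elliptic curve with a nonzero invariant differential, or equivalently an equation $y^2=x^3+Ax+B$ with differential $dx/2y$. Any Weierstrass equation gives a model, with $A=-c_4/48$ and $B=-c_6/864$. For a model $E$, put
\[
\nu_v(E)=\min\Bigl(\frac{v(A)}4,\frac{v(B)}6\Bigr),\qquad
h_v(E)=\begin{cases} q_v^{-\lfloor\nu_v(E)\rfloor}, & v\nmid\infty;\\ \max(|4A^3|_v,|27B^2|_v)^{1/12}, & v\mid\infty.\end{cases}
\]
The \defi{height} $\height E=\prod_v h_v(E)^{12}$ depends only on the $K$-isomorphism class of $E$. For $K=\Q$ it is the height used in \cite{CKV}.

Let $\scrE_{m?}$ be the set of $K$-isomorphism classes of elliptic curves that locally have a subgroup of order $m$, and let $\scrE_m\subseteq\scrE_{m?}$ be the subset where $m\mid\#E(K)\tor$. We study
\[
P_m(K)=\lim_{H\to\infty}\frac{\#\{E\in\scrE_m:\height E\leq H\}}{\#\{E\in\scrE_{m?}:\height E\leq H\}}.
\]

The answer is governed by a single group. Let $a$ be the largest integer with $a^2\mid m$ and $\mu_a\subset K$, let $b=m/a$, and put
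\[
T=\Z/a\times\Z/b,\qquad \calC=\{\text{cyclic subgroups of }T\},\qquad \calC^+=\{C\leq aT:\mu_{a\#C}\subset K\}\subseteq\calC.
\]
Let $\pi_m(K)=\#\calC^+/\#\calC$; note that $\pi_m(K)\geq 1/m$. Let $X_T$ be the modular curve $X_1(a,b)$ over $K$. By the standard genus formulas (see e.g.\ \cite{JKP}), $X_T$ has
\begin{itemize}
\item genus $0$ exactly when $m\in\{1,\dots,10,12,16\}$ or $(m,a)\in\{(18,3),(25,5)\}$;
\item genus $1$ exactly when $m\in\{11,14,15,20,24\}$ or $(m,a)\in\{(27,3),(32,4),(36,6)\}$.
\end{itemize}

\subsection{Results}

We always have $P_1(K)=P_2(K)=1$. Our main theorem covers all other cases.

\begin{thm}\label{thm:main}
Let $K$ be any number field and let $m\geq 3$ be such that $\scrE_{m?}\neq\emptyset$. Then $P_m(K)$ exists and is nonzero. More precisely, the following statements hold.
\begin{enumerate}
\item[(a)] If $X_T$ has genus $0$, then
\[
P_m(K)=\frac{\sum_{C\in\calC^+}W(C)}{\sum_{C\in\calC}W(C)},\qquad W(C)=\prod_{v\mid m\infty}\xi_v(C),
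\]
where $\xi_v(C)>0$ is the effectively computable local factor \eqref{eqn:xi}.
\item[(b)] If $X_T$ has genus $1$ and $X_T(K)$ is infinite, then $P_m(K)=\pi_m(K)$.
\item[(c)] In all other cases $\scrE_{m?}$ is finite and $P_m(K)\geq\pi_m(K)$.
\end{enumerate}
\end{thm}

For $m=11,14,15,20,24,27,32,36$, the value in (b) is $\frac12,\frac12,\frac14,\frac18,\frac1{12},\frac18,\frac1{14},\frac1{20}$, respectively, times a factor $1$, $2$, or $4$ that depends only on the roots of unity in $K$.

The formula in (a) can be evaluated. For finite $v$, let $\gamma_v=2\sqrt{q_v}/(q_v+1)$.

\begin{thm}\label{thm:closed}
Let $K$ be any number field.
\begin{enumerate}
\item[(a)] Let $m\in\{3,5,6,7,10\}$ and let $\ell$ be the odd prime dividing $m$. If $\mu_\ell\subset K$, then $P_m(K)=1$. Otherwise $P_m(K)=1/2$ for $m=3,6$, while for $m=5,7,10$ we have
\[ P_m(K)=\Bigl(1+\prod_{v\mid\ell}\xi_v\Bigr)^{-1}\geq\frac12, \]
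where $\xi_v$ is the elementary function \eqref{eqn:xi57} of $q_v$ and $e_v$. Equality holds if and only if $(\ell-1)\mid e_v$ for all $v\mid\ell$.
\item[(b)] For $m=4,8,12$ there are absolute constants $\alpha_m,\beta_m>0$ such that, with $\Xi_m=\alpha_m^{r_1}\beta_m^{r_2}$,
\[
P_4(K)=\frac1{1+3\Xi_4},\qquad P_8(K)=\frac{\#\calC^+}{2+4\Xi_8},\qquad P_{12}(K)=\frac{\#\calC^+}{(1+\Theta_3)(1+3\Theta_2\Xi_{12})}.
\]
Here $\Theta_2=\prod_{v\mid 2,\ e_v\text{ odd}}\gamma_v$ and $\Theta_3=\prod_{v\mid 3,\ e_v\text{ odd}}\gamma_v^{(-1)^{(e_v+1)/2}}$.
\end{enumerate}
\end{thm}

We also obtain all the values over $\Q$ that were left open in \cite{CKV}.

\begin{thm}\label{thm:Q}
For $K=\Q$ we have
\begin{gather*}
P_6=\frac12,\qquad P_8=\frac1{2+4\alpha_8},\qquad P_9=\frac1{1+3^{-1/3}+\alpha_9},\qquad P_{10}=\frac{6}{6+5^{1/3}+5^{2/3}},\\
P_{12}=\frac{2\sqrt3-3}{1+2\sqrt2\,\alpha_{12}},\qquad
P_{16}=\frac1{1+2^{-1/2}+2^{-1/4}\alpha_{16}+2^{-1/2}\alpha'_{16}+(2^{5/4}+2^{-1/4})\alpha''_{16}}.
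\end{gather*}
\end{thm}

Each $\alpha$ (resp.\ $\beta$) is a normalized ratio of the volumes of two explicit regions in $\R^2$ (resp.\ $\C^2$), specified in Section \ref{sec:rest}. We have $P_{10}\approx 0.564$. Rough quadrature, on which no proof depends, gives $P_8\approx0.17$, $P_9\approx0.35$, $P_{12}\approx0.12$, and $P_{16}\approx0.15$.

The number $\pi_m(K)$ is the proportion of curves with $m\mid\#E(K)\tor$ in a generic isogeny class. It was observed in \cite{CKV} that these curves tend to have smaller height than their neighbors, which suggests that $P_m(K)\geq\pi_m(K)$ always. This holds for all but seven $m$, but in general there is no positive lower bound independent of $K$.

\begin{thm}\label{thm:bounds}
The following statements hold whenever $\scrE_{m?}\neq\emptyset$.
\begin{enumerate}
\item[(a)] If $m\notin\{4,8,9,12,16,18,25\}$, then $P_m(K)\geq\pi_m(K)$. In particular $P_\ell(K)\geq1/2$ for every prime $\ell$ and every $K$.
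\item[(b)] There is an absolute constant $c>0$ such that $P_m(K)\geq c^n/m$ for all $m$ and $K$.
\item[(c)] If $3$ is unramified in $K$, then $P_{12}(K)<(\sqrt3/2)^n$. Likewise, $P_{16}(K)$ decays exponentially in $n$ over the totally real fields in which $2$ is inert.
\end{enumerate}
\end{thm}

So the exponential dependence on $n$ in (b) is necessary. We do not decide whether $\inf_KP_m(K)>0$ for $m=4,8,9,18,25$, and we do not claim an algorithm for $P_m(K)$ in case (c) of Theorem \ref{thm:main}.

Curves with prescribed torsion were counted over $\Q$ by Harron--Snowden \cite{HS} and in \cite{CKV}. For modular curves of genus zero, this was extended to number fields by Bruin--Najman \cite{BN}, Bruin--Manterola Ayala \cite{BMA}, and Phillips \cite{phillips}; see also Im--Kim \cite{IK}, and \cite[\S1.2]{phillips} for work of Zhao over $\Q(i)$ that includes genus one. Our point counts (Propositions \ref{prop:count} and \ref{prop:genus1}) are of this known kind. Isogeny graphs are studied in \cite{CLR,BGN}. The new ingredients here are an exact parametrization of $\scrE_{m?}$ by one modular curve (Theorem \ref{thm:param}), the treatment of positive genus, and the evaluation of local factors at arbitrarily ramified places.

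\subsection{Organization}

Section \ref{sec:galois} describes $\scrE_{m?}$ and its generic isogeny classes. Section \ref{sec:count} proves Theorem \ref{thm:main}. Section \ref{sec:57} computes the local factors for $m=5,7,10$, and Section \ref{sec:rest} treats the other explicit cases and proves Theorem \ref{thm:bounds}.

\section{Galois representations and isogenies}\label{sec:galois}

In this section we show that every curve in $\scrE_{m?}$ is the quotient of a curve with a $T$-structure by a member of $\calC$. We then determine which of these quotients lie in $\scrE_m$.

\subsection{Setup}

A subscript $\ell$ denotes the $\ell$-primary part of a finite group. We say that $\Z/\ell^r\times\Z/\ell^s$ has \defi{type} $(r,s)$ when $r\leq s$. If $T_\ell$ has type $(r,s)$, then by the maximality of $a$,
\begin{equation}\label{eqn:maximal}
s\leq r+1\quad\text{or}\quad\mu_{\ell^{r+1}}\not\subset K.
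\end{equation}
If $E(K)$ has a subgroup $\Z/a'\times\Z/b'$ of order $m$ with $a'\mid b'$, then $a'\mid a$ by the Weil pairing.

Let $L$ be the $\ell$-adic Tate module of $E$, and identify $E[\ell^\infty]$ with $(L\otimes\Q_\ell)/L$. If $M=\langle P\rangle\oplus\langle Q\rangle\leq E(K)$ has type $(r,s)$, with $P$ of order $\ell^s$, we choose a basis $\varepsilon_1,\varepsilon_2$ of $L$ with $P=\ell^{-s}\varepsilon_1$ and $Q=\ell^{-r}\varepsilon_2$. For $g$ in the image of $\Gal_K$, the matrix $g-1=(\theta_{ij})$, acting on columns, satisfies
\begin{equation}\label{eqn:theta}
\ell^s\mid\theta_{11},\theta_{21},\qquad \ell^r\mid\theta_{12},\theta_{22},\qquad \theta_{22}\equiv\det g-1\pmod{\ell^s}.
\end{equation}
The determinant is the cyclotomic character $\chi$.

\subsection{An exact form of the theorem of Katz}

The following two lemmas move rational torsion along an isogeny.

\begin{lem}\label{lem:slide}
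Let $M\leq E(K)$ be finite, and let $C$ be a finite, cyclic, Galois-stable subgroup of $E$. Let $D\leq C$ have order $k=[C:C\cap M]$. Then $(M+C)/D$ is a group of $K$-rational points of $E/D$, of order $\#M$.
\end{lem}

\begin{proof}
We have $kC=C\cap M$. So for $R\in C$ and $g\in\Gal_K$ we have $gR-R\in C[k]=D$. Finally, $\#(M+C)=k\,\#M$.
\end{proof}

\begin{lem}\label{lem:balance}
Let $M\leq E(K)$ be an $\ell$-group of type $(r,s)$ with $s>r$, and suppose $\mu_{\ell^{r+1}}\subset K$. Let $D=\ell^{s-1}M$. Then $(M+E[\ell^{r+1}])/D\simeq\Z/\ell^{r+1}\times\Z/\ell^{s-1}$ is a group of $K$-rational points of $E/D$.
\end{lem}

\begin{proof}
The group $M+E[\ell^{r+1}]$ is generated by $\ell^{-s}\varepsilon_1$ and $\ell^{-r-1}\varepsilon_2$, and $D$ is generated by $\ell^{-1}\varepsilon_1$. By \eqref{eqn:theta} we have $\ell^{r+1}\mid\theta_{22}$ and $\ell^r\mid\theta_{12}$, so $(g-1)\ell^{-r-1}\varepsilon_2\in D$.
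\end{proof}

The next theorem sharpens the results of \cite[\S2.3]{CKV}.

\begin{thm}\label{thm:param}
We have $E\in\scrE_{m?}$ if and only if $E\simeq E'/C$ for some $E'$ and some subgroups $C\leq M\leq E'(K)$ with $C$ cyclic and $M\simeq T$.
\end{thm}

\begin{proof}
The condition is sufficient because $\#E(\F_\fp)$ is an isogeny invariant. Conversely, by the theorem of Katz, $E$ is the image of a curve in $\scrE_m$ under an isogeny, which we may take to be cyclic. Lemma \ref{lem:slide} then gives $E\simeq E'/C$ with $C\leq M\leq E'(K)$, where $C$ is cyclic and $\#M=m$. Write $M\simeq\Z/a'\times\Z/b'$ with $a'\mid b'$, and choose such a presentation with $a'$ maximal.

Suppose a prime $\ell$ divides $a/a'$. Then $M_\ell=\langle P\rangle\oplus\langle Q\rangle$ has type $(r,s)$ with $s\geq r+2$ and $\mu_{\ell^{r+1}}\subset K$. Put $D=\ell^{s-1}M_\ell$. By Lemma \ref{lem:balance}, the group $M'=(M+E'[\ell^{r+1}])/D$ is a rational subgroup of $E'/D$ of order $m$, with $a'$ replaced by $\ell a'$.

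If $D\leq C$, then $E$ is the quotient of $E'/D$ by $C/D\leq M'$. If $D\not\leq C$, then $C_\ell\cap\langle P\rangle=0$, so $\ell^rC_\ell=0$, and $E$ is the quotient of $E'/D$ by $([\ell]^{-1}C)/D\leq M'$. This group is cyclic, since it does not contain $(E'/D)[\ell]=([\ell]^{-1}D)/D$. Both cases contradict maximality, so $a'=a$.
\end{proof}

For $m=2$, the theorem shows that every $E\in\scrE_{2?}$ has a $2$-isogeny and so a rational point of order $2$. Thus $P_2(K)=1$.

\begin{prop}\label{prop:finite}
If $\scrE_{m?}$ is finite, then $\#\scrE_m\geq\pi_m(K)\,\#\scrE_{m?}$.
\end{prop}

\begin{proof}
For each $E\in\scrE_{m?}$, choose $E'\in\scrE_m$ and a cyclic $C\leq E'(K)$ with $E\simeq E'/C$ and $\#C$ minimal. Then $E'/D\notin\scrE_m$ for every nontrivial $D\leq C$. The sets $\calC$ and $\calC^+$ are products of their $\ell$-primary parts $\calC_\ell$ and $\calC_\ell^+$. So it suffices to show that, for given $E'$ and $\ell$, there are at most $\#\calC_\ell/\#\calC_\ell^+$ possibilities for $C_\ell$.

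Let $T_\ell$ have type $(r,s)$. Then
\[ \#\calC_\ell=(s-r+1)\ell^r+2(1+\ell+\dots+\ell^{r-1}), \]
and $\#\calC_\ell^+\leq2$ by \eqref{eqn:maximal}. Let $M=E'(K)[\ell^\infty]$. If $\#M>\ell^{r+s}$, then minimality forces $C_\ell=0$. Otherwise $M=\langle P\rangle\oplus\langle Q\rangle$ has type $(r',s')$, with $r'\leq r$ and $r'+s'=r+s$.

Suppose $s'>r'$ and $\mu_{\ell^{r'+1}}\subset K$. By Lemma \ref{lem:balance} and minimality, $C_\ell\cap\langle P\rangle=0$. So $C_\ell$ is the graph of a homomorphism from a subgroup of $\langle Q\rangle$ to $\langle P\rangle$, which leaves $1+\ell+\dots+\ell^{r'}\leq\#\calC_\ell/2$ possibilities. In the remaining case $M\simeq T_\ell$ and $\#\calC_\ell^+=1$, and the bound is clear.
\end{proof}

\subsection{Galois images}

From now on $m\geq3$. Fix a primitive $a$th root of unity in $K$. Let $\calY(K)$ be the set of $K$-isomorphism classes of triples $z=(E_z,P,Q)$, where $P,Q\in E_z(K)$ are independent points of orders $b,a$ and the Weil pairing of $(b/a)P$ and $Q$ is the fixed root of unity. We identify $T$ with $\langle P,Q\rangle$. By Theorem \ref{thm:param}, the map
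\begin{equation}\label{eqn:map}
\calY(K)\times\calC\to\scrE_{m?},\qquad (z,C)\mapsto E_z/C
\end{equation}
is surjective.

Let $\Z_m=\prod_{\ell\mid m}\Z_\ell$. In a basis of the $m$-adic Tate module with $P=\varepsilon_1/b$ and $Q=\varepsilon_2/a$, the Galois image of $E_z$ lies in
\[
G=\left\{g\in\GL_2(\Z_m): g-1\in\begin{pmatrix}b\Z_m&a\Z_m\\ b\Z_m&a\Z_m\end{pmatrix},\ \det g\in\chi(\Gal_K)\right\}.
\]
Put $S=G\cap\SL_2(\Z_m)$. The group $\Gamma=S\cap\SL_2(\Z)$ uniformizes $X_T$ and is dense in $S$. In analogy with \cite[\S4.1]{CKV}, we call $z$ \defi{full} if its Galois image is $G$, or equivalently contains $S$. Let
\[ N_1=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad N_2=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad N_3=\begin{pmatrix}1&-1\\1&-1\end{pmatrix}. \]
The next lemma is in the spirit of Wohlfahrt's theorem on cusp widths \cite{wohlfahrt}.

\begin{lem}\label{lem:unip}
The unipotent elements $1+aN_1$, $1+bN_2$, $1+bN_3$ of $\Gamma$ generate $S$ topologically.
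\end{lem}

\begin{proof}
The closed subgroup they generate contains $1+a\Z_mN_1$, $1+b\Z_mN_2$, and $1+b\Z_mN_3$. For $g\in S$ the entry $g_{11}\in1+b\Z_m$ is a unit, so
\[ g\in(1+b\Z_mN_2)\diag(g_{11},g_{11}^{-1})(1+a\Z_mN_1). \]
Applying this first to $g\in1+b\Z_mN_3$, we see that the subgroup contains all the diagonal factors that occur.
\end{proof}

\begin{prop}\label{prop:full}
Let $z\in\calY(K)$ be full.
\begin{enumerate}
\item[(a)] The curves $E_z/C$ with $C\in\calC$ are pairwise nonisomorphic. They are all the curves obtained from $E_z$ by a $K$-isogeny of degree dividing a power of $m$.
\item[(b)] We have $E_z/C\in\scrE_m$ if and only if $C\in\calC^+$.
\item[(c)] Every $z'\in\calY(K)$ with $E_{z'}$ among these curves is full. The number $\kappa$ of such $z'$ does not depend on $z$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $\ell\mid m$ and let $T_\ell$ have type $(r,s)$. Let $R$ be the $\Z_\ell$-span of the $\ell$-components of the matrices $g-1$ with $g\in G$. It contains $\ell^rN_1$, $\ell^sN_2$, and $\ell^sN_3$.

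For (a), let $u=u_1\varepsilon_1+u_2\varepsilon_2$ be primitive and suppose that $\langle\ell^{-k}u\rangle$ is Galois stable. Then $\ell^k\mid\det(u,\theta u)$ for all $\theta\in R$. So $\ell^k$ divides $\ell^ru_2^2$ and $\ell^su_1^2$, whence $k\leq s$. If $s\leq r+1$, it follows that $\ell^k\mid\ell^ru_2$. Otherwise \eqref{eqn:maximal} gives $\diag(0,\ell^r)\in R$, so $\ell^k\mid\ell^ru_1u_2$, and again $\ell^k\mid\ell^ru_2$. Thus $\ell^{-k}u\in T$. Since its Galois image contains $S$, the curve $E_z$ has no complex multiplication, so distinct cyclic subgroups give nonisomorphic quotients.

For (b), write $C_\ell=\Lambda/L$, of order $\ell^k$. Define $i,j\geq0$ by $\Lambda\cap\Q_\ell\varepsilon_1=\ell^{-i}\Z_\ell\varepsilon_1$ and $\Lambda\cap\Q_\ell\varepsilon_2=\ell^{-j}\Z_\ell\varepsilon_2$. Then $ij=0$ and $i+j\leq k$. The rational $\ell$-power torsion of $E_z/C$ is $\{u:Ru\subseteq\Lambda\}/\Lambda$. Applying $\ell^rN_1$ and $\ell^sN_2$ shows that
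\[ \{u:Ru\subseteq\Lambda\}\subseteq\Lambda'=\langle\ell^{-s-j}\varepsilon_1,\ell^{-r-i}\varepsilon_2\rangle,\qquad\text{where }[\Lambda':\Lambda]=\ell^{r+s+i+j-k}. \]
So the torsion has order at least $\ell^{r+s}$ if and only if $i+j=k$ and $R\Lambda'\subseteq\Lambda$. If $j=k>0$, this fails, because $\ell^sN_3(\ell^{-s-k}\varepsilon_1)=\ell^{-k}(\varepsilon_1+\varepsilon_2)\notin\Lambda$. If $i=k$, it says that $\ell^{r+k}\mid\theta_{22}$ for all $\theta\in R$. By \eqref{eqn:theta} and $\ell^sN_3\in R$, this holds exactly when $r+k\leq s$ and $\mu_{\ell^{r+k}}\subset K$. These conditions describe $\calC_\ell^+$.

For (c), view the Tate modules of $E_z$ and $E_{z'}$ as lattices in the same space $V$. The copies $S_z,S_{z'}\leq\SL(V)$ of $S$ are compact, open, and conjugate under $\GL(V)$, so they have the same Haar measure. The intersection of the Galois image with $\SL(V)$ equals $S_z$ and lies in $S_{z'}$. Hence $S_z=S_{z'}$, and $z'$ is full. The $m$-primary torsion of each $E_z/C$ is determined by $G$ and $C$, and each of these curves has automorphism group $\{\pm1\}$. So $\kappa$ does not depend on $z$.
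\end{proof}

Let $N_C(H)=\#\{z\in\calY(K):\height(E_z/C)\leq H\}$. Let $N^\flat(H)$ be the number of pairs $(z,C)$ with $z$ not full and $\height(E_z/C)\leq H$.

\begin{cor}\label{cor:reduce}
We have
\[ \#\{E\in\scrE_{m?}:\height E\leq H\}=\frac1\kappa\sum_{C\in\calC}N_C(H)+O(N^\flat(H)), \]
and the same holds with $\scrE_m$ and $\calC^+$ in place of $\scrE_{m?}$ and $\calC$.
\end{cor}

\begin{proof}
By Proposition \ref{prop:full}(a) and (c), a fiber of \eqref{eqn:map} that contains a pair with $z$ full consists of exactly $\kappa$ pairs, all with $z$ full. Now apply Proposition \ref{prop:full}(b).
\end{proof}

\section{Counting elliptic curves}\label{sec:count}

In this section we compare the counts $N_C(H)$, show that $N^\flat(H)$ is negligible, and deduce Theorem \ref{thm:main}.

\subsection{Moduli of elliptic curves}\label{sec:moduli}

Suppose first that $m\geq5$. Then $\Gamma$ is torsion free: $m\mid\det(g-1)$ for $g\in\Gamma$, whereas $1\leq\det(g-1)\leq4$ for $g\neq1$ of finite order. So there is a universal curve $E$, and $\calY(K)$ is the set of noncuspidal points of $X_T(K)$. At a place of additive reduction, the torsion of order prime to the residue characteristic injects into a component group of order at most $4$. Therefore $E$ is semistable at the cusps, and each $E_z$ is semistable at all $v\nmid m$. The same holds for the quotients by $C$. In characteristic $0$ an isogeny identifies Hodge bundles. Hence each map $z\mapsto j(E_z/C)$ has degree $12d$, where $d=[\SL_2(\Z):\Gamma]/24$ is the degree of the Hodge bundle of $E$.

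Now suppose that $X_T$ has genus $0$. The Tate curve gives a $K$-rational cusp, so $X_T\simeq\PP^1_K$. For $m\geq5$, put $(w_1,w_2)=(1,1)$. For $m=3$ and $m=4$, put $d=1$ and use the families
\[ y^2+z_1xy+z_2y=x^3\qquad\text{and}\qquad y^2=x(x+z_1)(x+z_2), \]
with $(w_1,w_2)=(1,3)$ and $(2,2)$, respectively. In all cases
\[ \calY(K)=\{z\in K^2:\Delta(z)\neq0\}/K^\times,\qquad \lambda\cdot z=(\lambda^{w_1}z_1,\lambda^{w_2}z_2). \]

Call a family $F=(F_z)$ of models \defi{admissible} if its coefficients $A(z),B(z)$ are weighted forms of degrees $4d,6d$ with no common zero except $z=0$. We always give $E_z/C$ the differential that pulls back to that of $E_z$; this is the model in V\'elu's formulas \cite{velu}. The families $E/C$ are then admissible. For $m\geq5$ this follows from semistability, and for $m=3,4$ from the equations in \S\ref{sec:models}.

\begin{lem}\label{lem:thin}
If $X_T$ has genus $0$, the points $z\in K^2$ that are not full form a thin set. If $X_T$ has genus $1$, all but finitely many $z\in\calY(K)$ are full.
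\end{lem}

\begin{proof}
We begin as in \cite[\S4.1]{CKV}. The group $G$ has an open subgroup that is a finite product of finitely generated pro-$\ell$ groups, so its Frattini subgroup is open \cite[\S10.6]{serre}. Thus the Galois image of a point $z$ that is not full lies in one of finitely many maximal open subgroups $G'<G$. Necessarily $\det G'=\det G$, so the geometric monodromy group $S$ acts transitively on $G/G'$. Therefore $G'$ defines a geometrically connected finite \'etale cover of the parameter space of degree $>1$, and $z$ lifts to a $K$-point of this cover. This proves the first statement.

In genus $1$, suppose the cover were unramified at the cusps. Then every unipotent element of $\Gamma$ would act trivially on $G/G'$, and so would $S$ by Lemma \ref{lem:unip}. This is false, so the cover has genus at least $2$. It has finitely many $K$-points by the theorem of Faltings \cite{faltings}.
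\end{proof}

\subsection{Isogeny invariance}

The next lemma holds at every finite place, including those above $2$ and $3$.

\begin{lem}\label{lem:velu}
Let $E$ be a model over $K_v$, and let $C$ be a finite Galois-stable subgroup with $v(\#C)=0$. Then $\nu_v(E/C)=\nu_v(E)$.
\end{lem}

\begin{proof}
After extending the field and rescaling, we may suppose $\nu_v(E)=0$. The squared division polynomial of index $\#C$ has unit leading coefficient, so the nonzero points of $C$ have integral $x$-coordinates. V\'elu's formulas give the coefficients
\[ A-5\sum(3x^2+A),\qquad B-7\sum(5x^3+3Ax+2B) \]
for $E/C$, where the sums run over those points. Hence $\nu_v(E/C)\geq\nu_v(E)$. The dual isogeny leads back to $E$ rescaled by the unit $\#C$, which gives the reverse inequality.
\end{proof}

\subsection{Asymptotics}

Suppose that $X_T$ has genus $0$, and put $w=w_1+w_2$ and $\eta=w/d$. Let $\|z\|_v=\max_i|z_i|_v^{1/w_i}$ for $v\mid\infty$, and $\|z\|_v=q_v^{-\lfloor\min_iv(z_i)/w_i\rfloor}$ for $v\nmid\infty$. Give $K_v^2$ the Haar measure for which $\{\|z\|_v\leq1\}$ has volume $1$. For an admissible family $F$, define
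\[ \tau_v(F)=\int_{\|z\|_v\leq1}\left(\frac{\|z\|_v^d}{h_v(F_z)}\right)^{\eta}dz. \]
The integrand is continuous, positive, and invariant under scaling. It equals $1$ for almost all $v$: if $A,B$ are integral with no common nontrivial zero modulo $v$, then $\nu_v(F_z)=d\min_iv(z_i)/w_i$, and either $d=1$ or $w_1=w_2=1$. By homogeneity,
\begin{equation}\label{eqn:vol}
\tau_v(F)=\operatorname{vol}\{z\in K_v^2:h_v(F_z)\leq1\}\qquad\text{if $v\mid\infty$ or $d=1$.}
\end{equation}

The following is a form of Schanuel's theorem \cite{schanuel}; compare \cite{BMA,darda,phillips}. We recall the argument in order to identify the constant.

\begin{prop}\label{prop:count}
There is $c>0$, depending only on $K,w_1,w_2$, such that for every admissible $F$,
\[ \#\Bigl\{z\in(K^2\smallsetminus0)/K^\times:\prod_vh_v(F_z)^{12}\leq H\Bigr\}\sim c\,\prod_v\tau_v(F)\cdot H^{\eta/12}. \]
The orbits contained in a given thin subset of $K^2$ contribute $o(H^{\eta/12})$.
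\end{prop}

\begin{proof}
Put $\rho_v(z)=h_v(F_z)^{1/d}$, and let $N(X)$ count the orbits with $\prod_v\rho_v(z)\leq X$. The function $\phi=\prod_{v\nmid\infty}\rho_v/\|\cdot\|_v$ involves finitely many places, is locally constant away from $0$ at each of them, and takes finitely many values. Let $M(X)$ count the $K^\times$-orbits of pairs $(\fa,z)$, where $\fa$ is a fractional ideal and
\[ 0\neq z\in\fa^{w_1}\times\fa^{w_2},\qquad \phi(z)\prod_{v\mid\infty}\rho_v(z)\leq X\Nm\fa. \]
The smallest ideal that can be paired with $z$ has norm $\prod_{v\nmid\infty}\|z\|_v^{-1}$. Hence $M(X)=\sum_\fb N(X/\Nm\fb)$, summed over nonzero integral ideals.

Let $\mathcal D$ be the set of $z\in\prod_{v\mid\infty}(K_v^2\smallsetminus0)$ with $\prod_{v\mid\infty}\rho_v(z)\leq1$ such that $(\log\rho_v(z))_v$ projects, along $([K_v:\R])_v$, into a fixed fundamental parallelepiped of the unit lattice. It is bounded. Since $\{\rho_v\leq t\}$ has volume $\tau_v(F)t^w$, the boundary of $\mathcal D$ is null, and $\operatorname{vol}\mathcal D$ is $\prod_{v\mid\infty}\tau_v(F)$ times a constant independent of $F$.

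Let $\fa$ run over integral representatives of the ideal classes, prime to the places involved in $\phi$. On a residue class where $\phi$ is constant, we count the points of a translated lattice in a weighted dilate of $\mathcal D$ of volume $(X\Nm\fa/\phi)^w\operatorname{vol}\mathcal D$. Finitely many such classes cover all but an arbitrarily small proportion of the lattice. Off the coordinate axes, all orbits of the roots of unity have the same size. As the mean of $\phi^{-w}$ is $\prod_{v\nmid\infty}\tau_v(F)$, we obtain $M(X)\sim c'\prod_v\tau_v(F)X^w$, with $c'$ independent of $F$. Moreover $M(X)\ll X^w$ for all $X>0$, so M\"obius inversion and dominated convergence give $N(X)\sim M(X)/\zeta_K(w)$. Take $X=H^{1/12d}$.

Finally, the integral points of a thin set omit a fixed positive proportion of the residue classes modulo each of infinitely many primes \cite[Theorem 3.6.2]{serretopics}. So they contribute $o(X^w)$ to $M(X)$, and hence to $N(X)$.
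\end{proof}

For $C\in\calC$, we define
\begin{equation}\label{eqn:xi}
\xi_v(C)=|\#C|_v^{\eta/2}\,\frac{\tau_v(E/C)}{\tau_v(E)}.
\end{equation}
This is effectively computable: $\tau_v$ is a finite sum for finite $v$, and the volume of a compact semialgebraic set for infinite $v$. By Lemma \ref{lem:velu}, we have $\xi_v(C)=1$ for $v\nmid m\infty$. So Proposition \ref{prop:count} and the product formula give
\begin{equation}\label{eqn:W}
\lim_{H\to\infty}\frac{N_C(H)}{N_0(H)}=\prod_{v\mid m\infty}\xi_v(C)=W(C).
\end{equation}

\begin{prop}\label{prop:genus1}
Suppose that $X_T$ has genus $1$ and that $X_T(K)$ has rank $\varrho>0$. Then $N_C(H)\sim c(\log H)^{\varrho/2}$, with $c>0$ independent of $C$.
\end{prop}

\begin{proof}
For $v\nmid6m$, semistability gives $\nu_v(E_z/C)\in\Z$. So $\log\height(E_z/C)$ differs by $O(1)$ from the logarithmic height, relative to $K$, of $j(E_z/C)$. The map $z\mapsto j(E_z/C)$ has degree $12d$ for every $C$. On a curve, heights attached to divisors of the same positive degree are asymptotic to each other. Thus $\log\height(E_z/C)\sim c'\hat h(z)$, where $\hat h$ is the N\'eron--Tate height on $X_T(K)$ and $c'$ is independent of $C$. The result follows by counting points of the Mordell--Weil lattice in an ellipsoid.
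\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \textup{\ref{thm:main}}]
In case (a), Lemma \ref{lem:thin} and Proposition \ref{prop:count} give $N^\flat(H)=o(N_0(H))$. The formula follows from Corollary \ref{cor:reduce} and \eqref{eqn:W}, and its value is nonzero because $0\in\calC^+$. In case (b), Lemma \ref{lem:thin} gives $N^\flat(H)=O(1)$, and we use Proposition \ref{prop:genus1} instead. In case (c), the set $X_T(K)$ is finite, either by assumption or by the theorem of Faltings. Then $\scrE_{m?}$ is finite since \eqref{eqn:map} is surjective, and Proposition \ref{prop:finite} applies.
\end{proof}

\section{The probabilities \texorpdfstring{$P_5$, $P_7$, and $P_{10}$}{P5, P7, and P10}}\label{sec:57}

In this section we prove Theorem \ref{thm:closed}(a) for $m=5,7,10$.

\subsection{Setup}

When a finite place $v$ is fixed, we drop it from $q_v$, $e_v$, and $\nu_v$. For $m\geq5$ we have $\eta=2/d$ and
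\[ \tau_v(F)=\EE\bigl[q^{\eta\lfloor\nu(F_z)\rfloor}\bigr], \]
where $\EE$ is the average over primitive integral vectors $z\in K_v^2$. If $k$ is the valuation of a fixed primitive linear form in $z$, then
\begin{equation}\label{eqn:law}
\operatorname{Prob}(k\geq i)=\frac{q^{1-i}}{q+1}\qquad(i\geq1).
\end{equation}

The explicit families used below are classical \cite{kubert,ono}. For $m\geq5$, a family with a $T$-structure is universal as soon as its $j$-invariant has degree $12d$. By the \defi{twist} of a model by $D$ we mean the model $(D^2A,D^3B)$. Twisting by $-1$ changes no $h_v$.

The next lemma extends a symmetry found in \cite[\S\S4.2--4.4]{CKV} for $m=5,7$.

\begin{lem}\label{lem:fricke}
Let $m\in\{5,7,9,10\}$ and $a=1$, and let $C$ be the odd part of $T$. Then $\xi_v(C)=1$ for all $v\mid\infty$.
\end{lem}

\begin{proof}
Let $N=\#C$. The curve $E/C$ contains $E[N]/C\simeq\mu_N$ and $T/C$, which has order at most $2$. Over $K_v$, both groups become constant after twisting by $-1$. So the twist of $E/C$ is the pullback of $E$ along a map $\psi\colon X_T\to X_T$ defined over $K_v$. Comparing degrees of $j$-invariants shows that $\psi$ is an automorphism. It permutes the cusps, of which there are at least three, so it has finite order.

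Lift $\psi$ to $\GL_2(K_v)$. Two isomorphic admissible families differ by a constant rescaling, and we scale $\psi$ so that this constant has absolute value $1$. Then \eqref{eqn:vol} gives $\tau_v(E/C)=|\det\psi|_v^{-1}\tau_v(E)$. The covolume $\Omega(z)$ of the period lattice of $E_z$ satisfies $\Omega(\psi z)=\Omega(z)/N$ and $\Omega(\lambda z)=|\lambda|^{-2d}\Omega(z)$, with the usual absolute value. If $\psi^i$ is the scalar $\lambda$, then $|\lambda|^{2d}=N^i$. Hence $|\det\psi|=N^{1/d}=N^{\eta/2}$.
\end{proof}

\subsection{The local factor at \texorpdfstring{$\ell$}{l}}

Let $m=5,7,10$, so that $d=1,2,3$. Let $\ell$ be the odd prime dividing $m$. The universal curve has the form $y^2+a_1xy+a_3y=x^3+a_2x^2$, where $P=(0,0)$ generates the subgroup $C$ of order $\ell$:
\begin{align*}
m=5:&\quad a_1=z_2-z_1,\quad a_2=-z_1z_2,\quad a_3=z_2a_2,\quad \Delta=z_1^5z_2^5\,g;\\
m=7:&\quad a_1=z_2^2+z_1z_2-z_1^2,\quad a_2=z_1^2z_2(z_2-z_1),\quad a_3=z_2^2a_2,\quad \Delta=z_1^7z_2^7(z_1-z_2)^7g.
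\end{align*}
For $m=10$, replace $(z_1,z_2)$ by $(z_1^2(2z_1-z_2),\,z_2(z_1-z_2)^2)$ in the data for $m=5$. At $z=(t,1)$ there is then a point of order $2$ with $x=-t^2(t-1)^4$. The form $g$ is as follows.
\[
\begin{array}{c|c|c|c}
m&g(t,1)&t_0&g(t_0+u,1)\\ \hline
5&t^2-11t-1&11/2&u^2-125/4\\
7&t^3-8t^2+5t+1&5&u^3+7u^2-49\\
10&(t^2-3t+1)^2(4t^2-2t-1)&-1&(u^2-5u+5)^2(4u^2-10u+5)
\end{array}
\]
Fix $v\mid\ell$, and put $c=(\ell+1)/d$, so that $c=6,4,2$. In each case $\deg g=12/c$, and by Newton polygons every root $t$ of $g$ satisfies $v(t-t_0)=ce/(\ell-1)$.

\begin{lem}\label{lem:sigma}
Let $z$ be primitive and let $k=v(z_1-t_0z_2)$. Then $\nu(E_z)=\sigma(k)$ and $\nu(E_z/C)=\ell\sigma(k)$, where
\[ \sigma(k)=\min\Bigl(\frac kc,\frac e{\ell-1}\Bigr). \]
\end{lem}

\begin{proof}
By continuity we may suppose $\Delta(z)\neq0$. Over an extension of $K_v$, rescale the short models of $E_z$ and $E_z/C$ to have $\nu=0$. As $\ell\geq5$, both are then minimal and semistable. Let $\sigma$ be the valuation of the formal parameter of $P$ if $P$ lies in the formal group, and let $\sigma=0$ otherwise.

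The isogeny induces a homomorphism of formal groups of finite height, whose linear coefficient divides $\ell$ and has valuation $\nu(E_z/C)-\nu(E_z)$. By Weierstrass preparation, this valuation is also $(\ell-1)\sigma$. Thus
\[ \nu(E_z/C)=\nu(E_z)+(\ell-1)\sigma,\qquad \sigma\leq e/(\ell-1). \]
If $\sigma>0$ and the semistable reduction is multiplicative, then $C=\mu_\ell$ and $\sigma=e/(\ell-1)$.

If $k=0$, then $g(z)$ is a unit. So either $\Delta$ is a unit, or $a_2\equiv a_3\equiv0\not\equiv a_1$ and the reduction is nodal. In both cases $\nu(E_z)=\sigma=0$.

If $k>0$, then $\Delta\equiv0$ and $a_3$ is a unit. So $P$ reduces to a smooth point of order $\ell$ on a singular cubic in characteristic $\ell$, and this cubic must be cuspidal. Therefore $\nu(E_z)>0$, and $P$ has unit coordinates on the short model before rescaling. It follows that $\sigma=\nu(E_z)$. If the semistable reduction is good, then $\sigma=v(\Delta)/12$; otherwise $\sigma=e/(\ell-1)<v(\Delta)/12$. Hence $\sigma=\min(v(\Delta)/12,e/(\ell-1))$. Finally, $v(\Delta)=v(g(z))$ equals $12k/c$ if $k<ce/(\ell-1)$, and is at least $12e/(\ell-1)$ otherwise.
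\end{proof}

With $k$ distributed as in \eqref{eqn:law}, we conclude that
\begin{equation}\label{eqn:xi57}
\xi_v=\xi_v(C)=q^{-e/d}\,\frac{\EE\bigl[q^{(2/d)\lfloor\ell\sigma(k)\rfloor}\bigr]}{\EE\bigl[q^{(2/d)\lfloor\sigma(k)\rfloor}\bigr]}.
\end{equation}

\begin{lem}\label{lem:ineq}
We have $\xi_v\leq1$, with equality if and only if $(\ell-1)\mid e$.
\end{lem}

\begin{proof}
Put $N=\lceil ce/(\ell-1)\rceil$ and replace $k$ by $\min(k,N)$. Then $(q+1)\operatorname{Prob}(k=i)$ equals $q\cdot q^{-i}$ for $i=0,N$ and equals $(q-1)q^{-i}$ for $0<i<N$. We use repeatedly that $\ell/c=d-1/c$ and $\eta=2/d$.

If $(\ell-1)\mid e$, then
\[ \eta\lfloor\ell(N-i)/c\rfloor-(N-i)-e/d=\eta\lfloor i/c\rfloor-i. \]
So the substitution $i\mapsto N-i$ shows that $\xi_v=1$.

Otherwise write $e=(\ell-1)e_1+e_0$ with $1\leq e_0\leq\ell-2$. Then $N=ce_1+N_0$, where $N_0=\lceil ce_0/(\ell-1)\rceil\leq c$. For $i=ce_1+j<N$ we have
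\[ \eta\lfloor\ell i/c\rfloor-i-e/d=j+\eta\lfloor-j/c\rfloor-e_0/d. \]
For $j\leq0$ we have $j+\eta\lfloor-j/c\rfloor\leq2j/3$, since $\eta/c\leq1/3$. So these terms contribute at most
\[ \frac{q-1}{1-q^{-2/3}}\,q^{-e_0/d}\leq\frac54\,q^{1-e_0/d} \]
to $(q+1)q^{-e/d}\EE[q^{\eta\lfloor\ell\sigma\rfloor}]$; the tail of the geometric series absorbs the extra weight at $i=0$. For $0<j<N_0$ we have $\lfloor-j/c\rfloor=-1$, and at $i=N$ we have $\lfloor\ell\sigma\rfloor=\ell e_1+e_0$. The denominator in \eqref{eqn:xi57} is at least $1$, so
\[ (q+1)\xi_v\leq\tfrac54q^{1-e_0/d}+(q^{N_0}-q)q^{-(2+e_0)/d}+q^{1-N_0+e_0/d}. \]
As $e_0$ increases, $N_0$ takes the values $2,3,5$ for $m=5$, the values $1,2,2,3,4$ for $m=7$, and the values $1,1,2$ for $m=10$. In all eleven cases the right side is at most $\frac54q^{2/3}+q^{1/3}$, which is less than $q+1$ for $q\geq5$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:closed}(a)} for $m=5,7,10$]
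If $\mu_\ell\subset K$, then $\calC^+=\calC$. Otherwise $\calC^+$ consists of the subgroups of order prime to $\ell$. For $m=10$, division by the subgroup $C_2$ of order $2$ permutes $\calY(K)$, so \eqref{eqn:W} gives $W(C_2)=1$ and $W(T)=W(C)$. In all three cases, then, $P_m(K)=1/(1+W(C))$. Now apply Lemmas \ref{lem:fricke} and \ref{lem:ineq}.
\end{proof}

For $K=\Q$ and $m=5,7,10$, formula \eqref{eqn:xi57} gives $\xi_\ell=9/25$, $\sqrt7/4$, and $(5^{1/3}+5^{2/3})/6$. The first two recover the values $P_5=25/34$ and $P_7=4/(4+\sqrt7)$ of \cite{CKV}. The third gives $P_{10}$ in Theorem \ref{thm:Q}.

\section{The remaining probabilities}\label{sec:rest}

In this section we treat $m=3,4,6,8,9,12,16$, and then we prove the uniform bounds.

\subsection{Universal models}\label{sec:models}

Let $E(a_1,a_3)$ be the model $y^2+a_1xy+a_3y=x^3$. By V\'elu's formulas, its quotient by $\langle(0,0)\rangle$ is the twist by $-3$ of $E(a_1,a_1^3/27-a_3)$. Similarly, the quotient of $y^2=x(x+M)(x+N)$ by $\langle(0,0)\rangle$ is
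\begin{equation}\label{eqn:2isog}
y^2=x\bigl(x^2-2(M+N)x+(M-N)^2\bigr).
\end{equation}

\begin{lem}\label{lem:nu}
The following statements hold.
\begin{enumerate}
\item[(a)] If $v\mid3$ and $e$ is odd, then $\nu(E(a_1,a_3))=\min(v(a_1)-e/2,\,v(a_3)/3)$.
\item[(b)] If $v\mid2$, then the model $y^2=x(x^2+px+p')$ has $\nu=\min(v(p)/2,\,v(p')/4)$. In particular, \eqref{eqn:2isog} has $\nu=\frac12\min(v(4N),v(M-N))$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), put $u=a_1/2$ and $u'=a_3/2-u^3/3$. Then $A=2uu'+u^4/3$ and $B=u'^2-u^6/27$. The two terms of $B$ have valuations of different parity, so $v(B)/6=\min(v(u)-e/2,v(u')/3)$. The number $v(A)/4$ is at least this minimum, and the minimum is unchanged when $u'$ is replaced by $a_3$.

For (b), note that $3$ is a unit. So over any extension of $K_v$, the pair $A,B$ is integral if and only if the differences of the roots of the cubic are integral, that is, if and only if $p,p'$ are integral. Now rescale.
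\end{proof}

All the families below are defined over $\Q$. For $v\mid\infty$, the factor $\xi_v(C)$ therefore depends only on $K_v$, and we denote it by $\xi_\R(C)$ or $\xi_\C(C)$. By \eqref{eqn:vol} it is a normalized ratio of two volumes.

\subsection{The probabilities \texorpdfstring{$P_3$ and $P_6$}{P3 and P6}}

Let $m\in\{3,6,12\}$, let $C_3\leq T$ have order $3$, and write $\widetilde F$ for the twist of $F$ by $-3$. This twist makes $E[3]/C_3\simeq\mu_3$ constant, and it does not affect $2$-torsion. So $z\mapsto\widetilde{E_z/C_3}$ defines a map $\calY(K)\to\calY(K)$. It is a bijection, since its square is induced by an automorphism of $T$. For $C\in\calC$ of order $1$ or $2$, it follows that $N_{C+C_3}(H)$ counts the $z$ with $\height(\widetilde{E_z/C})\leq H$.

We have $h_v(\widetilde F)=|3|_v^{1/2}h_v(F)$ unless $v\mid3$ and $e_v$ is odd. Proposition \ref{prop:count} and Lemma \ref{lem:velu} therefore give
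\begin{equation}\label{eqn:twist}
W(C+C_3)=\Theta\,W(C),\qquad \Theta=\prod_{v\mid3,\ e_v\text{ odd}}q_v^{-e_v\eta/2}\,\frac{\tau_v(\widetilde E)}{\tau_v(E)}.
\end{equation}
Fix such a place $v$, and note that $\nu(\widetilde E)=\nu(E)+e/2$.

For $m=3$ we have $\eta=4$ and $E_z=E(z_1,z_2)$. By Lemma \ref{lem:nu}(a) and \eqref{eqn:vol}, $\tau_v(E)=q^{-(e+1)/2}$ and $\tau_v(\widetilde E)=q^{(3e-1)/2}$. So $\Theta=1$.

For $m=6$ we have $\eta=2$ and $E_z=E(2z_1,2z_2^2(z_1+z_2))$, with a point of order $2$ at $x=-z_2^2$. Then $\nu(E_z)=\min(v(z_1)-e/2,v(z_2))$, so $\tau_v(E)=q^{-(e+1)/2}$ and $\tau_v(\widetilde E)=q^{(e-1)/2}$. Again $\Theta=1$.

Thus $P_3(K)=P_6(K)=1/2$ if $\mu_3\not\subset K$, while $\calC^+=\calC$ if $\mu_3\subset K$. This completes the proof of Theorem \ref{thm:closed}(a).

\subsection{The probabilities \texorpdfstring{$P_4$, $P_8$, and $P_{12}$}{P4, P8, and P12}}

In each case we single out a subgroup $C$ of order $2$, and we define $\alpha_m=\xi_\R(C)$ and $\beta_m=\xi_\C(C)$.

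\begin{proof}[Proof of Theorem \textup{\ref{thm:closed}(b)}]
\emph{The case $m=4$.} Here $\eta=4$ and $(M,N)=(z_1,z_2)$. Take $C=\langle(0,0)\rangle$. For $v\mid2$, Lemma \ref{lem:nu}(b) and \eqref{eqn:vol} give $\tau_v(E)=1$ and $\tau_v(E/C)=q^{2e}$, so $\xi_v(C)=1$. The automorphisms of $T$ permute the three subgroups of order $2$, so by \eqref{eqn:W} all three have $W=\Xi_4$.

\emph{The case $m=8$.} Define the models
\[ F(u,u')\colon y^2=x(x+u^2)(x+u'^2),\qquad L(u,u')\colon y^2=x\bigl(x^2+(u^2-2u'^2)x+u'^4\bigr). \]
For $v\mid2$, both have $\nu=\min(v(u),v(u'))$. By \eqref{eqn:2isog}, the three quotients of $F(u,u')$ of degree $2$ are
\begin{equation}\label{eqn:three}
L(2u,u'),\qquad L(2u',u),\qquad\text{and the twist by $-1$ of }F(u+u',u-u').
\end{equation}
We have $\eta=2$ and $E_z=F(z_1,z_2)$. Take $C$ with $E_z/C=L(2z_1,z_2)$. For $v\mid2$ we get $\tau_v(E)=1$ and $\tau_v(E/C)=q^e$, so $W(C)=\Xi_8$. The last curve in \eqref{eqn:three} is $E_z/2T$. Up to twist by $-1$, it comes from $E_z$ by a linear substitution of determinant $-2$, so $W(2T)=1$. The same substitution carries the first two curves in \eqref{eqn:three} to the two cyclic quotients of degree $4$, again up to twist. Hence the six weights are $1,1,\Xi_8,\Xi_8,\Xi_8,\Xi_8$, and $\calC^+\subseteq\{0,2T\}$.

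\emph{The case $m=12$.} Here $\eta=1$, and $E_z$ is $y^2=x(x+M)(x+N)$ with
\[ M=z_1^3(z_1+2z_2),\qquad N=z_2^3(z_2+2z_1),\qquad M-N=(z_1-z_2)(z_1+z_2)^3. \]
Take $C=\langle(0,0)\rangle$. For an integer $i\geq0$, summing a geometric series with \eqref{eqn:law} gives
\[ I(i):=\EE\bigl[q^{\min(2k,i)}\bigr]=\frac{q^{\lceil i/2\rceil}+q^{1+\lfloor i/2\rfloor}}{q+1}=\begin{cases}q^{i/2},&i\text{ even};\\ \gamma_vq^{i/2},&i\text{ odd}.\end{cases} \]

Let $v\mid2$ and $k=v(z_1-z_2)$. For primitive $z$, Lemma \ref{lem:nu}(b) gives $\nu(E_z)=0$ and $\nu(E_z/C)=\min(2k,e)$. So $\xi_v(C)=q^{-e/2}I(e)$, and all three subgroups of order $2$ have $W=\Theta_2\Xi_{12}$.

Let $v\mid3$ with $e$ odd, and let $k=v(2z_1+z_2)$. Moving a point of order $3$, which has $x=z_1^2z_2^2$, to the origin gives
\[ E_z=E\bigl(2(z_1^2+z_1z_2+z_2^2),\ 2z_1^2z_2^2(z_1+z_2)^2\bigr). \]
Since $2a_1=(2z_1+z_2)^2+3z_2^2$, we have $v(a_1)=\min(2k,e)$; and $a_3$ is a unit when $k>0$. So $\nu(E_z)=\min(2k-e/2,0)$ by Lemma \ref{lem:nu}(a). Hence
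\[ \tau_v(E)=q^{-(e+1)/2}I\bigl(\tfrac{e+1}2\bigr),\qquad \tau_v(\widetilde E)=I\bigl(\tfrac{e-1}2\bigr). \]
The factor at $v$ in \eqref{eqn:twist} is therefore $\gamma_v^{-1}$ if $e\equiv1\pmod4$, and $\gamma_v$ if $e\equiv3\pmod4$. So $\Theta=\Theta_3$, and the weights sum to $(1+\Theta_3)(1+3\Theta_2\Xi_{12})$. Finally, $\calC^+=\{0\}$ unless $\mu_3\subset K$, in which case $\calC^+=\{0,C_3\}$ and $\Theta_3=1$.
\end{proof}

For $K=\Q$ we have $\Theta_2=2\sqrt2/3$ and $\Theta_3=2/\sqrt3$. This gives $P_8$ and $P_{12}$ in Theorem \ref{thm:Q}.

\begin{rmk}
Our value of $P_4(\Q)$ is the expression in \cite[\S5.3]{CKV} with $121$ replaced by $120$, so $P_4(\Q)\approx0.269$. The difference arises at $3$: the nonminimal classes have density $3^{-5}$ among all pairs of parameters used there, but density $3^{-4}$ among the pairs that give integral equations. The normalization at $3$ is also discussed by Barquero-Sanchez \cite[Remark 9.2]{BS}.
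\end{rmk}

\subsection{The probabilities \texorpdfstring{$P_9$ and $P_{16}$}{P9 and P16}}\label{sec:916}

\begin{proof}[End of the proof of Theorem \textup{\ref{thm:Q}}]
\emph{The case $m=9$.} Here $T=\Z/9$, $\calC^+=\{0\}$, and $\eta=2/3$. With $z=(t,1)$, the three curves are
\begin{align*}
E_z&=E\bigl(t^3-3t^2+1,\ t^3(t-1)^3\bigr),\\
E_z/3T&=E\bigl(t^3+3t^2-6t+1,\ t(t-1)(t^2-t+1)^3\bigr),\\
E_z/T&=\widetilde E\bigl(t^3+3t^2-6t+1,\ (t^3-6t^2+3t+1)^3/27\bigr).
\end{align*}
Let $v=3$ and $k=v(z_1+z_2)$. If $k=0$, then Lemma \ref{lem:nu}(a) gives $\nu=-1/2$ for all three curves. If $k>0$, put $u=t+1$. The three cubics above become $u^3-6u^2+9u-3$, $u^3-9u+9$, and $u^3-9u^2+18u-9$, and the quadratic becomes $u^2-3u+3$. So $\nu=0,1,3/2$, respectively. Hence $4\tau_3$ takes the values $3^{1/3}+1$, $3^{1/3}+3^{2/3}$, and $3^{1/3}+3^{2/3}$. This gives $\xi_3(3T)=1$ and $\xi_3(T)=3^{-1/3}$. By Lemma \ref{lem:fricke}, the formula for $P_9$ holds with $\alpha_9=\xi_\R(3T)$.

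\emph{The case $m=16$.} Here $T=\Z/2\times\Z/8$, $\calC^+=\{0\}$, and $\eta=1/2$. Put $X=z_1^2-z_2^2$, $Y=2z_1z_2$, and $Z=z_1^2+z_2^2$. Then $E_z=F(X^2,Y^2)$. A translation in $x$ identifies the twist by $-1$ of $F(Z^2,X^2-Y^2)$ with $F(Z^2,2XY)$. So repeated use of \eqref{eqn:three} gives the eight quotients in the table below, up to twist by $-1$.

We allow any unramified $v\mid2$, and we put $k=v(z_1-z_2)$. If $k=0$, then $X,Z$ are units and $v(Y)\geq1$. If $k>0$, then $v(Y)=v(Z)=1$ and $v(X)\geq2$. This gives the two columns for $\nu$.
\[
\begin{array}{c|c|c|c|c}
\#C&E_z/C&\nu\ (k=0)&\nu\ (k>0)&\xi_\R(C)\\ \hline
1&F(X^2,Y^2)&0&2&1\\
2&F(Z^2,2XY)&0&2&\alpha_{16}\\
2&L(2X^2,Y^2)&1&2&\alpha''_{16}\\
2&L(2Y^2,X^2)&0&3&\alpha''_{16}\\
4&F((X+Y)^2,(X-Y)^2)&0&2&1\\
4&L(4XY,Z^2)&0&2&\alpha'_{16}\\
8&L(2(X\pm Y)^2,(X\mp Y)^2)&0&2&\alpha''_{16}
\end{array}
\]
The last column defines the three constants. Its coincidences come from $X+iY=(z_1+iz_2)^2$: a rotation of $z$ exchanges $X^2$ and $Y^2$, and a real linear substitution of determinant $\sqrt2=4^{\eta/2}$ carries $(X,Y)$ to $(X-Y,X+Y)$.

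By \eqref{eqn:law}, $(q+1)\tau_v$ equals $q^{3/2}+q$ in the third and fourth rows, and $2q$ in the others. So $\xi_v(C)=(q^{1/4}+q^{-1/4})/2$ in those two rows, and $\xi_v(C)=|\#C|_v^{1/4}$ in the others. Summing the weights with $q=2$ gives the formula for $P_{16}$.
\end{proof}

\subsection{Uniform bounds}

\begin{proof}[Proof of Theorem \textup{\ref{thm:bounds}}]
If $X_T$ has positive genus, then $P_m(K)\geq\pi_m(K)\geq1/m$ by Theorem \ref{thm:main}. So suppose it has genus $0$.

In (a), this leaves $m\in\{1,2,3,5,6,7,10\}$. Either $\calC^+=\calC$ and $P_m(K)=1$, or $\pi_m(K)=1/2$ and Theorem \ref{thm:closed}(a) applies. For $m$ prime we have $\#\calC=2$, so $\pi_m(K)\geq1/2$.

For (b), only finitely many $T$ occur, and their families $E/C$ can be chosen over $\Q(\mu_a)$, independently of $K$. By admissibility and the Nullstellensatz, there is an absolute integer $c_1$ with $|\nu_v(E_z/C)-\nu_v(E_z)|\leq c_1e_v$ for all $K$, all $v\mid m$, and all $z\neq0$. The archimedean factors take only finitely many values. Hence $W(C)\leq c_2^n$ with $c_2\geq1$ absolute. Since $W(0)=1$ and $\#\calC\leq m$, we get $P_m(K)\geq c_2^{-n}/m$.

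For (c), suppose $3$ is unramified in $K$. If $q_v=3^f$, then $\gamma_v^{-1}=\cosh(f\log\sqrt3)\geq(2/\sqrt3)^f$. So $P_{12}(K)<1/\Theta_3\leq(\sqrt3/2)^n$.

Finally, let $m=16$, let $K$ be totally real with $2$ inert, and take $C$ with $E_z/C=L(2X^2,Y^2)$. By \S\ref{sec:916}, we have $1/P_{16}(K)>W(C)\geq\frac12(2^{1/4}\alpha''_{16})^n$. By homogeneity, $2^{1/4}\alpha''_{16}$ is the ratio of the areas \eqref{eqn:vol} for $L(X^2,Y^2/2)$ and $F(X^2,Y^2)$. Put $p=X^4-Y^4/2$ and $p'=Y^8/16$. At a real place, the values of $\frac{27}4h_v^{12}$ for these two models are
\[ \max\bigl(|p^2-3p'|^3,\ p^2(p^2-\tfrac92p')^2\bigr)\qquad\text{and}\qquad(p^2+12p')^3. \]
The first is smaller whenever $Y\neq0$. Hence $2^{1/4}\alpha''_{16}>1$, which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} A. Barquero-Sanchez, \emph{Counting elliptic curves over $\Q$ with prescribed torsion by discriminant and conductor}, preprint, \texttt{arXiv:2612.47143}.

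\bibitem{BGN} A. J. Barrios, E. Gonz\'alez-Jim\'enez, and I. Novak, \emph{Isogeny graphs of elliptic curves in characteristic zero}, preprint, \texttt{arXiv:2608.02494}.

\bibitem{BMA} P. Bruin and I. Manterola Ayala, \emph{Counting rational points on weighted projective spaces over number fields}, \texttt{arXiv:2302.10967}.

\bibitem{BN} P. Bruin and F. Najman, \emph{Counting elliptic curves with prescribed level structures over number fields}, J. London Math. Soc. \textbf{105} (2022), 2415--2435.

\bibitem{CLR} G. Chiloyan and \'A. Lozano-Robledo, \emph{A classification of isogeny-torsion graphs of $\Q$-isogeny classes of elliptic curves}, Trans. London Math. Soc. \textbf{8} (2021), 1--34.

\bibitem{CKV} J. Cullinan, M. Kenney, and J. Voight, \emph{On a probabilistic local-global principle for torsion on elliptic curves}, J. Th\'eor. Nombres Bordeaux \textbf{34} (2022), 41--90; \texttt{arXiv:2005.06669}.

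\bibitem{darda} R. Darda, \emph{Rational points of bounded height on weighted projective stacks}, Ph.D. thesis, 2021.

\bibitem{faltings} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

\bibitem{HS} R. Harron and A. Snowden, \emph{Counting elliptic curves with prescribed torsion}, J. Reine Angew. Math. \textbf{729} (2017), 151--170.

\bibitem{IK} B.-H. Im and H. Kim, \emph{Density of elliptic curves over number fields with prescribed torsion subgroups}, \texttt{arXiv:2209.02889}.

\bibitem{JKP} D. Jeon, C. H. Kim, and E. Park, \emph{On the torsion of elliptic curves over quartic number fields}, J. London Math. Soc. \textbf{74} (2006), 1--12.

\bibitem{katz} N. M. Katz, \emph{Galois properties of torsion points on abelian varieties}, Invent. Math. \textbf{62} (1981), 481--502.

\bibitem{kubert} D. S. Kubert, \emph{Universal bounds on the torsion of elliptic curves}, Proc. London Math. Soc. \textbf{33} (1976), 193--237.

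\bibitem{ono} K. Ono, \emph{Euler's concordant forms}, Acta Arith. \textbf{78} (1996), 101--123.

\bibitem{phillips} T. Phillips, \emph{Points of bounded height in images of morphisms of weighted projective stacks, with applications to counting elliptic curves}, \texttt{arXiv:2201.10624}.

\bibitem{schanuel} S. H. Schanuel, \emph{Heights in number fields}, Bull. Soc. Math. France \textbf{107} (1979), 433--449.

\bibitem{serre} J.-P. Serre, \emph{Lectures on the Mordell--Weil theorem}, 3rd ed., Vieweg, Braunschweig, 1997.

\bibitem{serretopics} J.-P. Serre, \emph{Topics in Galois theory}, 2nd ed., A K Peters, Wellesley, MA, 2008.

\bibitem{velu} J. V\'elu, \emph{Isog\'enies entre courbes elliptiques}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{273} (1971), A238--A241.

\bibitem{wohlfahrt} K. Wohlfahrt, \emph{An extension of F. Klein's level concept}, Illinois J. Math. \textbf{8} (1964), 529--535.

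\end{thebibliography}

\end{document}
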